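\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bT{\mathbb{T}}
\newcommand\cS{\mathcal{S}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\Op{\operatorname{Op}}
\newcommand\re{\operatorname{Re}}
\newcommand\jb[1]{\langle #1\rangle}

\begin{document}

\title[Negative definite symbols in Lebesgue spaces]{Pseudo-differential Operators with Negative Definite Symbols in Lebesgue spaces: Boundedness, Domain, and Critical Smoothness}
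\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider L\'evy-type operators on $\bR^d$ whose symbol $q(x,\xi)$ has $C^k$ norm in $x$ bounded by a multiple of $1+\psi(\xi)$, where $\psi$ is the exponent of an arbitrary symmetric L\'evy process. No scaling, growth, or smoothness condition is placed on $\psi$, and the L\'evy measures at different points need not be comparable. The large jumps are assumed to be dominated by a finite measure.

For $1<p<\infty$ and $k>d\max\{1/2,1/p\}$, we show that the operator maps the $\psi$-Bessel potential space $H_p^{\psi,2}$ boundedly into $L_p$. If the symbol is also elliptic with respect to $\psi$, the operator generates an analytic sub-Markovian semigroup on $L_p$ with domain exactly $H_p^{\psi,2}$. This extends the $L_2$ theory of Jacob and Hoh to all $1<p<\infty$.

The condition on $k$ is optimal for every $d$ and $p$. At $k=d\max\{1/2,1/p\}$ we construct an elliptic operator that is not closable in $L_p$.
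\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Motivation and goals}

A Markov process with jumps is often specified through its symbol. Suppose that the generator of a Feller process on $\bR^d$ is defined on $C_c^\infty$. By Courr\`ege's theorem \cite{C65}, it equals $-\Op(q)$, where
$$
\Op(q)u(x):=(2\pi)^{-d}\int_{\bR^d}\mathrm e^{ix\cdot\xi}q(x,\xi)\hat u(\xi)\dd\xi
$$
and $q(x,\cdot)$ is, for each $x$, the exponent of a possibly killed L\'evy process. For instance, if $L$ has exponent $\psi_L$ and $\sigma$ is bounded and Lipschitz, then the solution of
$$
\mathrm dX_t=\sigma(X_{t-})\dd L_t
$$
has the symbol $\psi_L(\sigma(x)^{T}\xi)$. A L\'evy exponent need not have an order, and its derivatives, when they exist, need not decay. The classical pseudo-differential calculus therefore does not apply.

Jacob \cite{J94} and Hoh \cite{H94,H98} treated such operators by comparing $q(x,\xi)$ with one fixed exponent $\psi(\xi)$. Their estimates rest on Plancherel's theorem. Farkas, Jacob, and Schilling \cite{FJS1,FJS2} then introduced the spaces $H_p^{\psi,s}$ as the basis for a corresponding $L_p$ theory. The space $H_p^{\psi,2}$ is the $L_p$-domain of $\psi(D)$, and the first question of that theory is the following.
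\begin{quote}
\emph{If $q(x,\xi)$ is comparable to $\psi(\xi)$ and regular in $x$, is $H_p^{\psi,2}$ also the $L_p$-domain of $\Op(q)$? How much regularity in $x$ is needed?}
\end{quote}
To the best of our knowledge, for $p\ne2$ and general $\psi$ this has been open even for symbols that are infinitely differentiable in $x$. We answer both parts in the scale of H\"older spaces.

\begin{enumerate}[1.]
\item We prove \emph{the boundedness of $\Op(q)$ from $H_p^{\psi,2}$ to $L_p$} when $q$ has more than $d\max\{1/2,1/p\}$ derivatives in $x$.
\item For elliptic symbols of this smoothness, we obtain resolvent estimates and \emph{identify the domain of the generator}.
\item We show that \emph{the smoothness condition is necessary}: both conclusions fail at the endpoint.
\end{enumerate}

\subsection{Setting}

We write $\jb\xi=(1+|\xi|^2)^{1/2}$, $L_p=L_p(\bR^d)$, and $\|T\|_{p\to p}$ for the norm of an operator on $L_p$. For $k>0$, the space $C^k$ consists of the functions with bounded continuous derivatives up to order $\lfloor k\rfloor$. If $k$ is not an integer, those of top order are also required to be H\"older continuous of order $k-\lfloor k\rfloor$.

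\subsubsection*{Negative definite functions}

\begin{defn}
A function $a:\bR^d\to\bC$ is \emph{(continuous) negative definite} if
\begin{equation}\label{LK}
a(\xi)=c-ib\cdot\xi+\xi\cdot Q\xi+\int_{\bR^d\setminus\{0\}}\bigl(1-\mathrm e^{i\xi\cdot y}+i\xi\cdot y\mathbf 1_{\{|y|\le1\}}\bigr)\nu(\mathrm dy),
\end{equation}
where $c\ge0$, $b\in\bR^d$, $Q$ is a nonnegative symmetric matrix, and the L\'evy measure $\nu\ge0$ integrates $1\wedge|y|^2$.
\end{defn}

\begin{rem}\label{rem:nd}
We use the following standard facts; see \cite{BF75}.
\begin{enumerate}[(i)]
\item Negative definite functions have nonnegative real part. They form a convex cone that contains every continuous pointwise limit of its elements. For $t>0$, $\mathrm e^{-ta}$ is the characteristic function of a measure of mass at most one.
\item If $\nu$ is supported in $\overline B_1$, then $a(D)u(x)$ depends only on the values of $u$ near $\overline B_1(x)$. For any $\nu$, if a real $u\in C^2$ attains a nonnegative maximum at $x$, then $a(D)u(x)\ge0$.
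\item The kernel $a(\xi)+\overline{a(\eta)}-a(\xi-\eta)$ is positive semidefinite. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|a(\xi+\eta)-a(\xi)|\le|a(\eta)|+2|a(\xi)|^{1/2}|a(\eta)|^{1/2}.
\end{equation}
\end{enumerate}
\end{rem}

\subsubsection*{Bessel potential spaces associated with $\psi$}

Fix a real negative definite function $\psi$ with $\psi(0)=0$, and put $\Lambda:=1+\psi$. From \eqref{CS} and $\psi(\eta)\le C\jb\eta^2$ we get
\begin{equation}\label{Peetre}
\Lambda(\xi+\eta)\le C\jb\eta^2\Lambda(\xi).
\end{equation}

\begin{defn}
For $1<p<\infty$, $H_p^{\psi,2}$ is the completion of the Schwartz space $\cS$ under the norm $\|u\|_{H_p^{\psi,2}}:=\|\Lambda(D)u\|_{L_p}$.
\end{defn}

The operator $\Lambda(D)$ maps $H_p^{\psi,2}$ onto $L_p$, the space $C_c^\infty$ is dense in $H_p^{\psi,2}$, and the norm is equivalent to $\|u\|_{L_p}+\|\psi(D)u\|_{L_p}$; see \cite{FJS1}.

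\subsubsection*{The symbols}

\begin{assumption}[$k$]\label{asm:k}
For each $x\in\bR^d$, the function $q(x,\cdot)$ is negative definite with L\'evy measure $\nu(x,\cdot)$, and the following hold.
\begin{enumerate}[(i)]
\item There is $K\ge1$ such that $\|q(\cdot,\xi)\|_{C^k}\le K\Lambda(\xi)$ for all $\xi\in\bR^d$.
\item There are $R>0$ and a finite measure $\nu_\infty$ such that $\nu(x,\cdot)\le\nu_\infty$ on $\{|y|>R\}$ for all $x$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Ellipticity]\label{asm:ell}
There is $\kappa\in(0,1]$ such that $\re q(x,\xi)\ge\kappa\psi(\xi)-K$ for all $x,\xi\in\bR^d$.
\end{assumption}

Some condition like (ii) is needed in a global estimate. If $G\in C_c^\infty$ is a probability density, then the symbol of $u\mapsto u-\int uG$ satisfies (i) with $\psi=0$ and every $k$, but this operator does not map $C_c^\infty$ into $L_p$.

\begin{example}
Let $\nu$ be any symmetric L\'evy measure, and set
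$$
\psi(\xi)=\int(1-\cos\xi\cdot y)\,\nu(\mathrm dy),\qquad q(x,\xi)=\int(1-\cos\xi\cdot y)\,a(x,y)\,\nu(\mathrm dy).
$$
Both assumptions hold if $\inf a>0$ and $\sup_y\|a(\cdot,y)\|_{C^k}<\infty$. Here $\nu$ may be atomic, degenerate, or of order zero. In general, Assumption \ref{asm:k} (i) restricts only the symbol, and the small jumps need not be dominated by a common measure.
\end{example}

Unless indicated otherwise, $C$ depends only on $d,k,\psi,K,\kappa,R,\nu_\infty(\bR^d)$ and the integrability exponents.

\subsection{Boundedness of L\'evy-type operators}

\begin{thm}\label{thm:bdd}
Let $1<p<\infty$, and let $q$ satisfy Assumption \ref{asm:k}$(k)$ with
\begin{equation}\label{crit}
k>d\max\left\{\frac12,\frac1p\right\}.
\end{equation}
Then
$$
\|\Op(q)u\|_{L_p}\le C\|u\|_{H_p^{\psi,2}},\qquad u\in\cS.
$$
\end{thm}

In particular, $k=d$ suffices for all $1<p<\infty$, and any $k>d/2$ suffices for all $2\le p<\infty$.

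For operators that do not depend on $x$, Ba\~nuelos and Bogdan \cite{BB07} and Ba\~nuelos, Bielaszewski, and Bogdan \cite{BBB11} obtained $L_p$ bounds when the jumps of a L\'evy process are modulated by a bounded function. Dong and Kim \cite{DK12} treated measurable kernels of fractional order. Dong and Ryu \cite{DR26} allowed arbitrary singular L\'evy measures of a fixed order.

For kernels $a(x,y)|y|^{-d-\alpha}$ that are H\"older continuous in $x$, Mikulevi\v cius and Pragarauskas \cite{MP14} proved boundedness for large $p$. Dong, Jung, and Kim \cite{DJK23} reached all $p$ by means of Muckenhoupt weights and extrapolation. The continuity condition was recently weakened to a Dini condition by Ryu \cite{R26}, and to a square-Dini condition by Dong, Jung, and Kim \cite{DJK26}. Beyond fractional scaling, Janreung, Siripraparat, and Saksurakan \cite{JSS25} considered O-regularly varying profiles. Choi, Kang, and Park \cite{CKP26} proved weighted estimates for kernels dominated by that of a subordinate Brownian motion with weak scaling. All these variable-coefficient results assume a scaling condition and a reference kernel. Within their classes they need far less smoothness than \eqref{crit}, so they are not contained in Theorem \ref{thm:bdd}.

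Our starting point is the method of \cite{CKP26}, from which we take two ideas. The first, which goes back to \cite{MP14,DJK23}, is to freeze the coefficient and recover the variable-coefficient operator by a Sobolev embedding in the frozen variable. The second is to replace homogeneity by a Littlewood--Paley decomposition measured in the scale of the reference operator, and to control rough transition operators by a vector-valued maximal inequality.

In \cite{CKP26}, both ideas rely on the Hardy--Littlewood maximal function and on weights. These tools are not available here, since weighted estimates fail for general L\'evy measures \cite{DR26}. The difficulty is greatest for $p<2$, where freezing and interpolation alone would require $k>d/(2p-2)$. To reach $d/p$, we freeze the coefficient in the transition operator and work with $\Op(\mathrm e^{-tq})$. This operator is positive. Its action on $L_1$ can therefore be read off from the values $m_n(-n)$, where $m_n(\xi)$ are the Fourier coefficients of its symbol in $x$ (Lemma \ref{lem:pos}). We then prove the vector-valued inequality for these operators directly, by the bootstrapping argument of Nagel, Stein, and Wainger \cite{NSW78}. As in Duoandikoetxea and Rubio de Francia \cite{DRF86}, all decay is obtained in $L_2$ and passed to $L_p$ by interpolation.

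\subsection{Resolvent estimates and the domain of the generator}

From now on, $\Op(q)$ also denotes the continuous extension to $H_p^{\psi,2}$.

\begin{thm}\label{thm:dom}
Let $1<p<\infty$, and let $q$ satisfy Assumptions \ref{asm:k}$(k)$ and \ref{asm:ell} with $k$ as in \eqref{crit}.
\begin{enumerate}[(i)]
\item There is $\mu_0>0$, depending on the same quantities as $C$, with the following property. For $\re\mu\ge\mu_0$ and $f\in L_p$, the equation $\mu u+\Op(q)u=f$ has a unique solution $u\in H_p^{\psi,2}$, and
\begin{equation}\label{res}
|\mu|\,\|u\|_{L_p}+\|u\|_{H_p^{\psi,2}}\le C\|f\|_{L_p}.
\end{equation}
\item The closure of $(-\Op(q),C_c^\infty)$ in $L_p$ has domain $H_p^{\psi,2}$ and generates an analytic semigroup $(T_t)_{t\ge0}$. If $f\in L_p$ and $0\le f\le1$, then $0\le T_tf\le1$.
\end{enumerate}
\end{thm}

For $p=2$, estimates of this type are the core of the construction of Feller semigroups in \cite{J94,H98}. Those works assume a power lower bound for $\psi$ and considerably more derivatives in $x$. Hoh's result on the martingale problem \cite{H94} uses about $3d$ derivatives; see the overview by Abels and Kassmann \cite{AK09}. For $p\neq2$, solvability was proved under the scaling conditions described above \cite{MP14,DJK23,JSS25,CKP26,R26,DJK26}. Theorem \ref{thm:dom} needs no condition on $\psi$, and it allows complex symbols, that is, nonsymmetric jumps.

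\subsection{The critical smoothness}

\begin{thm}\label{thm:sharp}
Let $d\ge1$, $1<p<\infty$, and $k=d\max\{1/2,1/p\}$. There are an unbounded Bernstein function $\phi$ and a symbol $q$ satisfying Assumptions \ref{asm:k}$(k)$ and \ref{asm:ell} with $\psi(\xi)=\phi(|\xi|^2)$, for which the following holds. There are $v_n\in C_c^\infty$ and $\zeta\in C_c^\infty\setminus\{0\}$ such that
$$
v_n\to0\quad\text{in }H_p^{\psi,2},\qquad \Op(q)v_n\to-\zeta\quad\text{in }L_p.
$$
In particular, $(\Op(q),C_c^\infty)$ is not closable in $L_p$, and no extension of $-\Op(q)$ generates a strongly continuous semigroup on $L_p$.
\end{thm}

Hence the conclusions of Theorems \ref{thm:bdd} and \ref{thm:dom} hold for all $\psi$ and all symbols in our class if and only if \eqref{crit} holds. The restriction to large $p$ that was removed in \cite{DJK23,CKP26} is thus a real obstruction for general symbols. For $p>2$, the example uses a version of Iva\v sev-Musatov's construction of singular measures with fast Fourier decay \cite{IM57}.

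\section{Proof of boundedness: Theorem \ref{thm:bdd}}

Condition \eqref{crit} is open and $p>1$. After lowering $k$, we may therefore assume
\begin{equation}\label{kp}
d/2<k<d,\qquad d/k<p<\infty.
\end{equation}
Operators that are bounded on $\cS$ in the $L_2$ or $L_p$ norm are identified with their extensions.

\subsection{Preliminaries}

For $N\in\mathbb N$, $w\in\bC$, $v>0$, and $l\in\bZ$, put
$$
\varphi_N(w):=\mathrm e^{-w}(1-\mathrm e^{-w})^N,\qquad \ell(v):=\min\{v,1/v\},\qquad \Pi_l:=\varphi_1(2^{-l}\Lambda(D)).
$$
Then $\ell(v)\ell(v')\le\ell(v/v')$ and $0<\varphi_N(v)\le C\ell(v)^N$. A telescoping sum gives $\sum_l\Pi_l=I$ on $L_2$.

The operators $\mathrm e^{-t\psi(D)}$ form a symmetric conservative Markov semigroup, so the following classical result applies.

\begin{thm}[Stein {\cite[Chapters III and IV]{S70}}]\label{thm:Stein}
For $1<r<\infty$,
$$
\Bigl\|\sup_{t>0}|\mathrm e^{-t\psi(D)}f|\Bigr\|_{L_r}+\Bigl\|\Bigl(\int_0^\infty|t\psi(D)\mathrm e^{-t\psi(D)}f|^2\frac{\mathrm dt}t\Bigr)^{1/2}\Bigr\|_{L_r}\le C\|f\|_{L_r}.
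$$
\end{thm}

\begin{lem}\label{lem:sq}
For $1<r<\infty$, $N\in\mathbb N$, and $\sigma>0$,
$$
\Bigl\|\Bigl(\sum_{l\in\bZ}|\varphi_N(2^{-l}\sigma\Lambda(D))f|^2\Bigr)^{1/2}\Bigr\|_{L_r}\le C_N\|f\|_{L_r}.
$$
\end{lem}

\begin{proof}
The function $\varphi_N$ is a linear combination of the differences $\mathrm e^{-jw}-\mathrm e^{-(j+1)w}=\int_j^{j+1}w\mathrm e^{-\tau w}\dd\tau$, $1\le j\le N$. By the Cauchy--Schwarz inequality, the sum is at most $C_N\int_0^\infty|t\Lambda(D)\mathrm e^{-t\Lambda(D)}f|^2\dd t/t$. Now write $t\Lambda\mathrm e^{-t\Lambda}=\mathrm e^{-t}\,t\psi\mathrm e^{-t\psi}+t\mathrm e^{-t}\mathrm e^{-t\psi}$ and apply Theorem \ref{thm:Stein}.
\end{proof}

Let $\bT^d=\bR^d/2\pi\bZ^d$. A \emph{periodic symbol} is a continuous function $m(z,\xi)$ on $\bT^d\times\bR^d$. We denote its Fourier coefficients in $z$ by $m_n(\xi)$, and the Fourier multiplier obtained by freezing $z$ by $m(z,D)$. Thus $\Op(m)u(x)=[m(z,D)u](x)|_{z=x}$. Set
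$$
[m]_k:=\sup_\xi\|m(\cdot,\xi)\|_{C^k},\qquad [m]_{(s)}:=\sup_\xi\Bigl(\sum_{n\in\bZ^d}\jb n^{2s}|m_n(\xi)|^2\Bigr)^{1/2}.
$$
Recall that $|m_n(\xi)|\le C\jb n^{-k}[m]_k$, and that $[m]_{(s)}\le C_s[m]_k$ for $s<k$.

We call a periodic symbol $a$ \emph{admissible} if each $a(z,\cdot)$ is negative definite and
\begin{equation}\label{adm}
\re a(z,\xi)\ge\kappa\Lambda(\xi),\qquad\|a(\cdot,\xi)\|_{C^k}\le K\Lambda(\xi).
\end{equation}

\begin{lem}\label{lem:chain}
Let $a$ be admissible. Then $[(a/\Lambda)^{\pm1}]_k\le C$. Moreover, for $t>0$ and $v=t\Lambda(\xi)$,
$$
\|\mathrm e^{-ta(\cdot,\xi)}\|_{C^k}\le C,\qquad\|\mathrm e^{-ta(\cdot,\xi)}-\mathrm e^{-v}\|_{C^k}\le C\ell(v),\qquad\|\varphi_N(ta(\cdot,\xi))\|_{C^k}\le C_N\ell(v)^N.
$$
\end{lem}

\begin{proof}
The function $g=a(\cdot,\xi)/\Lambda(\xi)$ satisfies $\|g\|_{C^k}\le K$. It takes values in the compact convex set $\mathcal K=\{w:\re w\ge\kappa,\ |w|\le K\}$. For $F$ holomorphic in the right half-plane, the chain rule gives
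$$
\|F(vg)\|_{C^k}\le C\sum_{i=0}^{\lceil k\rceil}v^i\sup_{w\in\mathcal K}|F^{(i)}(vw)|.
$$
The first assertion is the case $v=1$, $F(w)=w^{\pm1}$. For the others, take $F(w)=\mathrm e^{-w}$, $\mathrm e^{-w}-\mathrm e^{-v}$, and $\varphi_N(w)$. The right-hand side decays exponentially as $v\to\infty$. For $v\le1$ it is $O(1)$, $O(v)$, and $O(v^N)$, respectively.
\end{proof}

\subsubsection*{Organization of the proof of Theorem \ref{thm:bdd}}

We first treat periodic symbols and then localize. The main dependencies are as follows.
{\small
$$
\begin{aligned}
\text{Lemma \ref{lem:L2} (freezing in $L_2$)}&\Longrightarrow\text{Lemmas \ref{lem:large} (large $p$) and \ref{lem:pos} (positive symbols)},\\
\text{Lemmas \ref{lem:sq}, \ref{lem:L2}, \ref{lem:pos}}&\Longrightarrow\text{Proposition \ref{prop:vec} (vector-valued inequality)},\\
\text{Proposition \ref{prop:vec}, Lemmas \ref{lem:L2}, \ref{lem:large}}&\Longrightarrow\text{Proposition \ref{prop:per} (periodic case)},\\
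\text{Proposition \ref{prop:per}, Lemmas \ref{lem:jumps}, \ref{lem:mult}}&\Longrightarrow\text{Theorem \ref{thm:bdd}}.
\end{aligned}
$$}

\subsection{Freezing the symbol}

\begin{lem}\label{lem:L2}
Let $m$ be a periodic symbol and $u\in\cS$.
\begin{enumerate}[(i)]
\item If $s>d/2$, then $\bigl\|\sup_z|m(z,D)u|\bigr\|_{L_2}\le C_s[m]_{(s)}\|u\|_{L_2}$. In particular, $\|\Op(m)\|_{2\to2}\le C[m]_k$.
\item There is $\varepsilon=\varepsilon(d,k)\in(0,1/2]$ such that $\|\Lambda(D)^{\pm\varepsilon}\Op(m)\Lambda(D)^{\mp\varepsilon}\|_{2\to2}\le C[m]_k$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
$$
\sup_z|m(z,D)u(x)|^2\le C_s\sum_n\jb n^{2s}|m_n(D)u(x)|^2.
$$
Integrating in $x$ and using Plancherel's theorem gives (i).

The operator in (ii) has a periodic symbol with Fourier coefficients $m_n(\xi)\bigl(\Lambda(\xi+n)/\Lambda(\xi)\bigr)^{\pm\varepsilon}$. By \eqref{Peetre}, the $[\,\cdot\,]_{(s)}$ norm of this symbol is at most $C[m]_{(s+2\varepsilon)}$. Choose $s>d/2$ and $\varepsilon$ with $s+2\varepsilon<k$, and apply (i).
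\end{proof}

Next we decompose the symbol in the frozen variable. Take $\eta\in C_c^\infty(\bR^d)$ with $\int\eta=1$ and with vanishing moments of orders $1,\dots,d$. Let $\eta_j=2^{jd}\eta(2^j\cdot)$, $\vartheta_0=\eta$, and $\vartheta_j=\eta_j-\eta_{j-1}$ for $j\ge1$. There is $0\le\omega\in C_c^\infty$ such that $|\vartheta_j|\le\omega_j:=2^{jd}\omega(2^j\cdot)$ for all $j\ge0$. Define $m^j:=m*\vartheta_j$, with convolution in $z$.

For $0<\beta<d$ we have $|\hat\vartheta_j(n)|\le C(2^{-j}\jb n)^\beta$, and hence $[m^j]_{(s)}\le C2^{-j\beta}[m]_{(s+\beta)}$. Lemma \ref{lem:L2} now shows that $\Op(m)=\sum_{j\ge0}\Op(m^j)$ on $L_2$ and
\begin{equation}\label{mj2}
\|\Op(m^j)\|_{2\to2}\le C_\beta2^{-j\beta}[m]_k\qquad\text{for }0<\beta<k-d/2.
\end{equation}

\begin{lem}\label{lem:large}
Suppose that $[m]_k\le C$ and that $\sup_z\|m(z,D)\|_{r\to r}\le C_r$ for every $2<r<\infty$. Then $\|\Op(m)\|_{p\to p}\le C$ for $2\le p<\infty$.
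\end{lem}

\begin{proof}
By H\"older's inequality in the frozen variable,
$$
|\Op(m^j)u(x)|\le\int_{\bR^d}\omega_j(x-z)|m(z,D)u(x)|\dd z\le C2^{jd/r}\Bigl(\int_{\bT^d}|m(z,D)u(x)|^r\dd z\Bigr)^{1/r}.
$$
Thus $\|\Op(m^j)\|_{r\to r}\le C_r2^{jd/r}$. For $r>p$, define $\theta$ by $1/p=\theta/2+(1-\theta)/r$. Interpolation with \eqref{mj2} gives
$$
\|\Op(m^j)\|_{p\to p}\le C2^{j((1-\theta)d/r-\theta\beta)}.
$$
Since $\theta\to2/p$ as $r\to\infty$, the exponent is negative for large $r$, and we may sum in $j$.
\end{proof}

The exponent $d/p$ comes from the next lemma.

\begin{lem}\label{lem:pos}
Suppose that $m(z,\xi)=\int\mathrm e^{i\xi\cdot y}\pi(z,\mathrm dy)$, where the $\pi(z,\cdot)$ are nonnegative measures of mass at most one. Then
$$
\|\Op(m)\|_{p\to p}\le C[m]_k,\qquad d/k<p\le2.
$$
\end{lem}

\begin{proof}
Let $u\in\cS$ and $v=|u|$. Since $\pi(z,\cdot)\ge0$,
$$
|\Op(m^j)u(x)|\le\int\omega_j(x-z)\int v(x+y)\,\pi(z,\mathrm dy)\dd z=\sum_{n\in\bZ^d}\hat\omega(2^{-j}n)\,\mathrm e^{in\cdot x}\,m_n(D)v(x).
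$$
The equality is the Fourier expansion of the inner integral in $z$. Each $m_n(D)$ is a convolution with a complex measure of total variation at most one, so the series converges absolutely in $L_1$. Its sum is nonnegative, and we integrate it term by term. Using $|\hat v|\le\|u\|_{L_1}$ and $k<d$, we obtain
\begin{align*}
\|\Op(m^j)u\|_{L_1}&\le\sum_n\hat\omega(2^{-j}n)\,m_n(-n)\,\hat v(-n)\\
&\le C[m]_k\|u\|_{L_1}\sum_n|\hat\omega(2^{-j}n)|\jb n^{-k}\le C2^{j(d-k)}[m]_k\|u\|_{L_1}.
\end{align*}
Define $\theta$ by $1/p=\theta+(1-\theta)/2$. Interpolation with \eqref{mj2} gives
$$
\|\Op(m^j)\|_{p\to p}\le C2^{j(\theta(d-k)-(1-\theta)\beta)}[m]_k.
$$
As $\beta\uparrow k-d/2$, the factor multiplying $j$ tends to $d/p-k<0$. So the series in $j$ converges for a suitable $\beta$.
\end{proof}

\subsection{A vector-valued inequality for frozen transition operators}

\begin{prop}\label{prop:vec}
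Let $a$ be admissible, $t>0$, and $E_l:=\Op(\mathrm e^{-2^{-l}ta})$ for $l\in\bZ$. For $d/k<p\le2$,
\begin{equation}\label{vec}
\Bigl\|\Bigl(\sum_l|E_lf_l|^2\Bigr)^{1/2}\Bigr\|_{L_p}\le C\Bigl\|\Bigl(\sum_l|f_l|^2\Bigr)^{1/2}\Bigr\|_{L_p},
\end{equation}
where $C$ does not depend on $t$.
\end{prop}

\begin{proof}
By shifting the index we may assume $1\le t\le2$. We let $l$ run over a finite set, on which no constant will depend. Fix $p_0\in(d/k,p)$. The operators $E_l$ are positive. By Lemmas \ref{lem:chain} and \ref{lem:pos}, they are uniformly bounded on $L_{p_0}$ and on $L_2$. In particular, \eqref{vec} holds for $p=2$. Set
$$
P_l:=\mathrm e^{-2^{-l}t\Lambda(D)},\qquad Mf:=\sup_l|E_lf|,\qquad S_if:=\Bigl(\sum_l|(E_l-P_l)\Pi_{l+i}f|^2\Bigr)^{1/2}.
$$
Since $\sum_i\Pi_{l+i}=I$,
\begin{equation}\label{Mle}
Mf\le\sup_l|P_lf|+\sum_{i\in\bZ}S_if.
\end{equation}

\textbf{Step 1.} The maximal function on $L_2$.

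Lemmas \ref{lem:chain} and \ref{lem:L2} give
$$
\|(E_l-P_l)\Pi_{l+i}^{1/2}\|_{2\to2}\le C\sup_{v>0}\ell(v)\,\ell(2^{-i}v)^{1/2}\le C2^{-|i|/2}.
$$
Since $\sum_{l\in\bZ}\|\Pi_l^{1/2}f\|_{L_2}^2=\|f\|_{L_2}^2$, it follows that
\begin{equation}\label{Si2}
\|S_if\|_{L_2}\le C2^{-|i|/2}\|f\|_{L_2}.
\end{equation}
By \eqref{Mle} and Theorem \ref{thm:Stein}, $M$ is bounded on $L_2$.

\textbf{Step 2.} Lowering the exponent.

Suppose that $M$ is bounded on $L_r$ for some $r\in(p_0,2]$. By positivity, $\sup_l|E_lf_l|\le M(\sup_l|f_l|)$. So the map $(f_l)\mapsto(E_lf_l)$ is bounded on $L_r(\ell^\infty)$. It is also bounded on $L_{p_0}(\ell^{p_0})$. By the Riesz--Thorin theorem for mixed norms \cite{BP61}, it is bounded on $L_{\tilde r}(\ell^2)$, where
$$
\frac1{\tilde r}=\frac12+\Bigl(1-\frac{p_0}2\Bigr)\frac1r,\qquad\text{that is,}\qquad\frac1{p_0}-\frac1{\tilde r}=\Bigl(1-\frac{p_0}2\Bigr)\Bigl(\frac1{p_0}-\frac1r\Bigr).
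$$
The same holds with $P_l$ in place of $E_l$, by Theorem \ref{thm:Stein}. Lemma \ref{lem:sq} then yields $\|S_if\|_{L_{\tilde r}}\le C\|f\|_{L_{\tilde r}}$, uniformly in $i$. Interpolating with \eqref{Si2}, we see that the norm of $S_i$ on $L_s$ decays geometrically in $|i|$ for every $s\in(\tilde r,2]$. By \eqref{Mle}, $M$ is bounded on all these spaces.

\textbf{Step 3.} Conclusion.

We start from $r=2$ and repeat Step 2. The quantity $1/p_0-1/r$ can be made to decrease geometrically, so after finitely many repetitions $\tilde r<p$. Then \eqref{vec} holds with the exponents $\tilde r$ and $2$, and hence with $p$.
\end{proof}

\subsection{The periodic case}

\begin{prop}\label{prop:per}
Let $a$ be admissible, and let $k,p$ satisfy \eqref{kp}. Then
$$
\|\Op(a/\Lambda)\|_{p\to p}+\|\Op(\Lambda/a)\|_{p\to p}\le C.
$$
\end{prop}

\begin{proof}
Let $\gamma\in\{1,-1\}$ and $m=(a/\Lambda)^\gamma$.

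\textbf{Case 1.} $d/k<p\le2$.

Fix $p_1\in(d/k,p)$ and define $\theta\in(0,1]$ by $1/p=\theta/2+(1-\theta)/p_1$. Choose an integer $N$ with $\theta(N-1)/2>1$, and write $\varphi=\varphi_N$. For $\re w>0$,
$$
\int_0^\infty\rho^{-\gamma}\varphi(\rho w)\frac{\mathrm d\rho}\rho=c_\gamma w^\gamma,\qquad 0<c_\gamma<\infty.
$$
This follows by scaling for $w>0$, and then by analytic continuation. Therefore
$$
c_\gamma c_{-\gamma}\,m=\int_0^\infty\!\!\int_0^\infty\rho^{-\gamma}\varphi(\rho sa)\,\varphi(s\Lambda)\frac{\mathrm ds}s\frac{\mathrm d\rho}\rho .
$$
Write $s=2^{-l}\sigma$ with $l\in\bZ$ and $1\le\sigma<2$, and put
$$
U_l:=\Op\bigl(\varphi(2^{-l}\rho\sigma a)\bigr),\qquad V_l:=\varphi(2^{-l}\sigma\Lambda(D)),\qquad T_{\rho,\sigma,i}:=\sum_{l\in\bZ}\Pi_{l+i}U_lV_l.
$$
Inserting $\sum_i\Pi_{l+i}=I$, we obtain for $f,g\in\cS$
\begin{equation}\label{rep}
c_\gamma c_{-\gamma}\,(\Op(m)f,g)=\int_0^\infty\rho^{-\gamma}\int_1^2\sum_{i\in\bZ}(T_{\rho,\sigma,i}f,g)\frac{\mathrm d\sigma}\sigma\frac{\mathrm d\rho}\rho .
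\end{equation}
The estimate \eqref{T2} below shows that all sums and integrals converge absolutely.

We first estimate $T_{\rho,\sigma,i}$ on $L_2$. Let $\varepsilon$ be as in Lemma \ref{lem:L2}. The functions $\varphi_1(v)^{1/2}v^{\mp\varepsilon}$ are bounded on $(0,\infty)$. Hence, for either choice of sign,
$$
\|\Pi_{l+i}^{1/2}U_lV_l^{1/2}\|_{2\to2}\le C2^{\mp\varepsilon i}\|\Lambda(D)^{\pm\varepsilon}\Op(m^\pm)\Lambda(D)^{\mp\varepsilon}\|_{2\to2},
$$
where
$$
m^\pm:=\varphi(2^{-l}\rho\sigma a)\,\varphi(2^{-l}\sigma\Lambda)^{1/2}\,(2^{-l}\Lambda)^{\pm\varepsilon}.
$$
By Lemma \ref{lem:chain},
$$
[m^\pm]_k\le C\sup_{v>0}\ell(\rho v)^N\ell(v)^{(N-1)/2}\le C\ell(\rho)^{(N-1)/2}.
$$
We choose the sign of $i$ and apply Lemma \ref{lem:L2} (ii). Since $\sum_lV_l\le C$ and $\sum_l\Pi_l=I$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{T2}
\sum_l|(\Pi_{l+i}U_lV_lf,g)|\le C2^{-\varepsilon|i|}\ell(\rho)^{(N-1)/2}\|f\|_{L_2}\|g\|_{L_2}.
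\end{equation}

We now estimate $T_{\rho,\sigma,i}$ on $L_{p_1}$. The operator $U_l$ is a fixed linear combination of $\Op(\mathrm e^{-2^{-l}j\rho\sigma a})$, $1\le j\le N+1$. By Proposition \ref{prop:vec} and Lemma \ref{lem:sq},
$$
|(T_{\rho,\sigma,i}f,g)|\le\Bigl\|\Bigl(\sum_l|U_lV_lf|^2\Bigr)^{1/2}\Bigr\|_{L_{p_1}}\Bigl\|\Bigl(\sum_l|\Pi_lg|^2\Bigr)^{1/2}\Bigr\|_{L_{p_1'}}\le C\|f\|_{L_{p_1}}\|g\|_{L_{p_1'}}.
$$
Interpolation with \eqref{T2} yields
$$
\|T_{\rho,\sigma,i}\|_{p\to p}\le C2^{-\theta\varepsilon|i|}\ell(\rho)^{\theta(N-1)/2}.
$$
By the choice of $N$, this bound can be summed and integrated in \eqref{rep}.

\textbf{Case 2.} $2<p<\infty$.

For fixed $z$, the function $a(z,\cdot)$ is an admissible symbol that does not depend on the space variable. So Case 1 applies to it with any $k\in(d/2,d)$, and $\|m(z,D)\|_{r\to r}\le C_r$ for all $1<r\le2$. A Fourier multiplier has the same norm on $L_r$ and $L_{r'}$, so the bound extends to $2<r<\infty$. Since $[m]_k\le C$, Lemma \ref{lem:large} completes the proof.
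\end{proof}

\subsection{Localization}

The cutoff formula in the next proof is of the kind used by Hoh \cite{H98}.

\begin{lem}\label{lem:jumps}
It suffices to prove Theorem \ref{thm:bdd} and Theorem \ref{thm:dom} (i) when the L\'evy measures of $\psi$ and of all $q(x,\cdot)$ are supported in $\overline B_1$.
\end{lem}

\begin{proof}
After a dilation we may assume $R=1/2$. Take an even $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $\overline B_{1/2}$. Write $\eta(y)=\int\mathrm e^{i\theta\cdot y}h(\theta)\dd\theta$, so that $h\in\cS$ is even and $\int h=1$. Define
$$
q^\flat(x,\xi):=\int\bigl(q(x,\xi+\theta)-q(x,\theta)\bigr)h(\theta)\dd\theta .
$$
By \eqref{Peetre}, $\|q^\flat(\cdot,\xi)\|_{C^k}\le C\Lambda(\xi)$. By \eqref{LK} and Fubini's theorem, $q^\flat(x,\cdot)$ is negative definite with L\'evy measure $\eta\,\nu(x,\cdot)$, and
$$
(q-q^\flat)(x,\xi)=q(x,0)+\int(1-\mathrm e^{i\xi\cdot y})(1-\eta(y))\,\nu(x,\mathrm dy).
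$$
Thus $q-q^\flat$ is bounded, and
$$
|\Op(q-q^\flat)u(x)|\le C|u(x)|+\int|u(x+y)|\,\nu_\infty(\mathrm dy).
$$
So $\Op(q-q^\flat)$ is bounded on $L_p$.

The same construction applied to $\psi$ gives a real $\psi^\flat$ with $1+\psi^\flat\asymp\Lambda$ and $H_p^{\psi^\flat,2}=H_p^{\psi,2}$. The pair $(q^\flat,\psi^\flat)$ inherits our assumptions, with new constants. Finally, a perturbation that is bounded on $L_p$ does not affect Theorem \ref{thm:bdd}. In Theorem \ref{thm:dom} (i) it is absorbed by a Neumann series after enlarging $\mu_0$.
\end{proof}

We assume this support condition until the end of the proof of Theorem \ref{thm:dom} (i). The \emph{periodization} of a function supported in a ball $B_3(x_0)$ is the sum of its translates by $2\pi\bZ^d$. These translates have disjoint supports.

\begin{lem}\label{lem:mult}
Let $0\le\zeta\in C_c^\infty(B_2)$, $x_0\in\bR^d$, and $1<r<\infty$. Then
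$$
\sum_{n\in\bZ^d}\|\zeta(\cdot-x_0-2\pi n)u\|_{H_r^{\psi,2}}^r\le C_\zeta\|u\|_{H_r^{\psi,2}}^r .
$$
\end{lem}

\begin{proof}
By translation we may take $x_0=0$. Let $Z=\sum_nZ_n\mathrm e^{in\cdot x}$ be the periodization of $\zeta$. The functions $\Lambda(D)(\zeta(\cdot-2\pi n)u)$ are supported in the disjoint balls $B_3(2\pi n)$. So the left-hand side equals $\|\Lambda(D)(Zu)\|_{L_r}^r$. We have
$$
\psi(D)(Zu)=\Op(b)u,\qquad b(z,\xi):=\sum_nZ_n\mathrm e^{in\cdot z}\psi(\xi+n).
$$
Let $\pi_t$ be the probability measure with characteristic function $\mathrm e^{-t\psi}$. Expanding $Z$ in its Fourier series, we find
$$
b(z,\xi)-b(z,0)=\lim_{t\downarrow0}\frac1t\int(1-\mathrm e^{i\xi\cdot y})\,Z(z+y)\,\pi_t(\mathrm dy).
$$
Since $Z\ge0$, this function is negative definite in $\xi$. By \eqref{Peetre}, the symbol $\Lambda+b-b(\cdot,0)$ is therefore admissible for every $k$, with $K$ depending on $\zeta$. As $b(\cdot,0)$ and $Z$ are bounded, the claim follows from Proposition \ref{prop:per}.
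\end{proof}

\subsection{Proof of Theorem \ref{thm:bdd}}

Fix $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$. For $x_0\in\bR^d$, let $q^{x_0}$ be the periodization of $\chi(x-x_0)q(x,\xi)$ in $x$. Then $\Lambda+q^{x_0}$ is admissible, with constants independent of $x_0$. Also $\Op(q)u=\Op(q^{x_0})u$ on $B_2(x_0)$. Proposition \ref{prop:per} gives
\begin{equation}\label{loc}
\|\Op(q)u\|_{L_p(B_2(x_0))}\le C\|u\|_{H_p^{\psi,2}}.
\end{equation}

Now take $0\le\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_{7/4}$, and let $x_n=x_0+2\pi n$. By Remark \ref{rem:nd} (ii), $\Op(q)u=\Op(q)(\zeta(\cdot-x_n)u)$ on $B_{1/2}(x_n)$. Hence \eqref{loc} and Lemma \ref{lem:mult} imply
$$
\sum_{n\in\bZ^d}\|\Op(q)u\|_{L_p(B_{1/2}(x_n))}^p\le C\sum_{n\in\bZ^d}\|\zeta(\cdot-x_n)u\|_{H_p^{\psi,2}}^p\le C\|u\|_{H_p^{\psi,2}}^p .
$$
Finitely many choices of $x_0$ make these balls cover $\bR^d$, and the theorem follows. \qed

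\section{Proof of the resolvent estimate and the domain: Theorem \ref{thm:dom}}

We keep \eqref{kp} and the reduction of Lemma \ref{lem:jumps}. Adding a constant to $q$ only shifts $\mu$. So in the proof of (i) we may also assume that $\re q\ge\kappa\Lambda$.

\subsection{Frozen resolvents and error terms}

\begin{lem}\label{lem:frozen}
For $z\in\bR^d$ and $\re\mu>0$, the operator $R_z:=(\mu+q(z,D))^{-1}$ satisfies
$$
|\mu|\,\|R_zf\|_{L_p}+\|R_zf\|_{H_p^{\psi,2}}\le C\|f\|_{L_p}.
$$
\end{lem}

\begin{proof}
Let $a=q(z,\cdot)$. Since $\re a\ge(\kappa/K)|a|$, the operators $\mathrm e^{-wa(D)}$ are contractions on $L_2$ for $|\arg w|\le\theta_0:=\arcsin(\kappa/K)$. For $w>0$ they are contractions on $L_1$ and $L_\infty$.

Apply Stein's interpolation theorem to $\tau\mapsto\exp(-t\mathrm e^{\pm i\theta_0\tau}a(D))$ on the strip $0\le\re\tau\le1$, as in \cite[Chapter III]{S70}. It shows that $\mathrm e^{-wa(D)}$ is a contraction on $L_p$ for $w$ in a sector whose angle depends only on $p$ and $\theta_0$. Rotating the ray of integration in $R_z=\int_0^\infty\mathrm e^{-\mu t}\mathrm e^{-ta(D)}\dd t$ gives $\|\mu R_z\|_{p\to p}\le C$. Finally,
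$$
\Lambda(D)R_z=(\Lambda/a)(D)\,(I-\mu R_z),
$$
and the first factor is bounded by Proposition \ref{prop:per}.
\end{proof}

\begin{lem}\label{lem:err}
There is $c>0$ with the following property. Let $0<\delta<1/2$, $x_0\in\bR^d$, $0\le\zeta\in C_c^\infty(B_\delta)$, and $\zeta_0=\zeta(\cdot-x_0)$. Then, for $v\in H_p^{\psi,2}$ and $\lambda\ge1$,
\begin{align}
\|(\Op(q)-q(x_0,D))v\|_{L_p(B_\delta(x_0))}&\le C\delta^c\|v\|_{H_p^{\psi,2}},\label{err1}\\
\|\Op(q)(\zeta_0v)-\zeta_0\Op(q)v\|_{L_p}&\le C_\zeta\lambda^{-c}\|(\lambda+\Lambda(D))v\|_{L_p}.\label{err2}
\end{align}
Here $C$ does not depend on $\delta$, and neither constant depends on $x_0$ or $\lambda$.
\end{lem}

\begin{proof}
Consider the operators
$$
W_1:=\mathbf 1_{B_\delta(x_0)}(\Op(q)-q(x_0,D))\Lambda(D)^{-1},\qquad W_2:=[\Op(q),\zeta_0](\lambda+\Lambda(D))^{-1}.
$$
Note that $\|\Lambda(D)(\lambda+\Lambda(D))^{-1}\|_{r\to r}\le2$. By Theorem \ref{thm:bdd} and Lemma \ref{lem:mult}, we have $\|W_1\|_{r\to r}\le C$ and $\|W_2\|_{r\to r}\le C_\zeta$ for every $r\in(d/k,\infty)$. Since $p$ is an interior point of this interval, interpolation reduces the lemma to the case $p=2$.

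\textbf{Step 1.} Estimate of $W_1$ on $L_2$.

With $\chi$ as in the proof of Theorem \ref{thm:bdd}, let $m$ be the periodization of
$$
\chi(z)\,\frac{q(x_0+\delta z,\xi)-q(x_0,\xi)}{\Lambda(\xi)}.
$$
Then $[m]_k\le C\delta^{k\wedge1}$ and $|W_1f|\le\sup_z|m(z,D)f|$. Lemma \ref{lem:L2} (i) gives $\|W_1\|_{2\to2}\le C\delta^{k\wedge1}$.

\textbf{Step 2.} Estimate of $W_2$ on $L_2$.

Let $Z=\sum_nZ_n\mathrm e^{in\cdot x}$ be the periodization of $\zeta_0$. The function $W_2f$ is supported in $B_2(x_0)$. On this ball we may replace $q$ by $q^{x_0}$ and $\zeta_0$ by $Z$. Thus, on $B_2(x_0)$,
$$
W_2f=\sum_nZ_n\mathrm e^{in\cdot x}\Op(m^{(n)})f,\qquad m^{(n)}(z,\xi):=\frac{q^{x_0}(z,\xi+n)-q^{x_0}(z,\xi)}{\lambda+\Lambda(\xi)}.
$$
By \eqref{Peetre}, $[m^{(n)}]_k\le C\jb n^2$. By \eqref{CS},
$$
|m^{(n)}(z,\xi)|\le C\jb n^2\frac{\Lambda(\xi)^{1/2}}{\lambda+\Lambda(\xi)}\le C\jb n^2\lambda^{-1/2}.
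$$
Fix $d/2<s<s'<k$. H\"older's inequality gives
$$
[m^{(n)}]_{(s)}\le[m^{(n)}]_{(0)}^{1-s/s'}[m^{(n)}]_{(s')}^{s/s'}\le C\jb n^2\lambda^{-(1-s/s')/2}.
$$
The coefficients $|Z_n|$ decay rapidly and do not depend on $x_0$. So Lemma \ref{lem:L2} (i) yields the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dom}}

\textbf{Step 1.} A right inverse.

Let $0<\delta<1/2$ and $\re\mu\ge1$. Partition $\bR^d$ into the cubes $Q_j$ of a grid with side $\delta/\sqrt d$, and let $x_j$ be their centers. Let $\zeta_j=\zeta(\cdot-x_j)$, where $\zeta\in C_c^\infty(B_\delta)$, $0\le\zeta\le1$, and $\zeta_j=1$ on $Q_j$. For $f\in L_p$, put
$$
v_j:=R_{x_j}(\mathbf 1_{Q_j}f),\qquad\mathcal Rf:=\sum_j\zeta_jv_j .
$$
The balls $B_\delta(x_j)$ have overlap at most $C(d)$, and the balls $B_2(x_j)$ have overlap at most $C(d)\delta^{-d}$. The function $\Lambda(D)(\zeta_jv_j)$ is supported in $B_2(x_j)$. Hence, by Lemmas \ref{lem:mult} and \ref{lem:frozen}, the series converges in $H_p^{\psi,2}$ and
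\begin{equation}\label{Rb}
|\mu|\,\|\mathcal Rf\|_{L_p}+\|\mathcal Rf\|_{H_p^{\psi,2}}\le C_\delta\|f\|_{L_p}.
\end{equation}
Since $\zeta_j(\mu+q(x_j,D))v_j=\mathbf 1_{Q_j}f$, we have $(\mu+\Op(q))\mathcal Rf=f+\mathcal Ef$, where
$$
\mathcal Ef=\sum_j\zeta_j(\Op(q)-q(x_j,D))v_j+\sum_j[\Op(q),\zeta_j]v_j .
$$
The terms of the first sum are supported in $B_\delta(x_j)$, and those of the second in $B_2(x_j)$. By Lemma \ref{lem:frozen} and Lemma \ref{lem:err} with $\lambda=|\mu|$,
$$
\|\mathcal E\|_{p\to p}\le C\delta^c+C_\delta|\mu|^{-c}.
$$
Choose $\delta$, and then $\mu_0$, so that this is at most $1/2$ for $\re\mu\ge\mu_0$. Then $u=\mathcal R(I+\mathcal E)^{-1}f$ solves the equation, and \eqref{res} follows from \eqref{Rb}.

\textbf{Step 2.} Uniqueness.

The symbols $q_\tau=(1-\tau)\Lambda+\tau q$, $0\le\tau\le1$, satisfy our assumptions with common constants. By Step 1, the operators $A_\tau=\mu+\Op(q_\tau):H_p^{\psi,2}\to L_p$ have uniformly bounded right inverses. So their adjoints are uniformly bounded from below. By Lemma \ref{lem:frozen}, $A_0$ is an isomorphism. The method of continuity shows that $A_1^*$ is onto, and hence $A_1$ is injective. This proves (i).

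\textbf{Step 3.} The semigroup.

We return to the original symbol $q$. By (i) and Theorem \ref{thm:bdd}, the graph norm of $\Op(q)$ on $H_p^{\psi,2}$ is equivalent to the norm of that space. So the operator is closed, and $C_c^\infty$ is a core. The resolvent bound \eqref{res} in a half-plane implies that $-\Op(q)$ generates an analytic semigroup.

It remains to prove the sub-Markov property. Let $\eta_\epsilon\ge0$ be a standard mollifier, and let $q^\epsilon=q*\eta_\epsilon$, with convolution in $x$. This symbol satisfies the assumptions with the same constants as $q$. With $\tau_hu=u(\cdot-h)$, we have
$$
\tau_h\Op(q^\epsilon)\tau_{-h}=\int\tau_z\Op(q)\tau_{-z}\,\eta_\epsilon(z-h)\dd z .
$$
Consequently, $\Op(q^\epsilon)\to\Op(q)$ strongly as operators from $H_p^{\psi,2}$ to $L_p$. Moreover, the left-hand side is a smooth function of $h$ in the operator norm.

Let $\mu\ge\mu_0$, let $f\in C_c^\infty$ with $0\le f\le1$, and put $u=(\mu+\Op(q^\epsilon))^{-1}f$. Then $u$ is real, and
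$$
h\mapsto\tau_hu=(\mu+\tau_h\Op(q^\epsilon)\tau_{-h})^{-1}\tau_hf
$$
is smooth with values in $L_p$. So all derivatives of $u$ belong to $L_p$. In particular, $u$ is a $C^2$ limit of test functions that also converge in $H_p^{\psi,2}$. Hence $u$ vanishes at infinity and satisfies the equation at every point. Remark \ref{rem:nd} (ii), applied to $u$ and to $-u$, gives $0\le\mu u\le1$.

By \eqref{res} and the resolvent identity, the resolvents converge strongly as $\epsilon\downarrow0$. Therefore $\mu(\mu+\Op(q))^{-1}$ preserves the closed set $\{f\in L_p:0\le f\le1\}$. By the exponential formula, so does $T_t$. \qed

\section{Proof of the optimality of the smoothness: Theorem \ref{thm:sharp}}

The example is a process that jumps into a fixed distribution. The smoothness of its symbol is determined by the Fourier decay of that distribution.

\begin{lem}\label{lem:G}
Let $1<p<\infty$ and $k=d\max\{1/2,1/p\}$. There is $0\le G\in L_1$, supported in $B_{1/2}$, such that
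$$
|\hat G(\xi)|\le C\jb\xi^{-k}\qquad\text{and}\qquad G\notin L_{p'}.
$$
\end{lem}

\begin{proof}
\textbf{Case 1.} $p\le2$.

Take $G(y)=\eta(y)|y|^{k-d}$, where $0\le\eta\in C_c^\infty(B_{1/2})$ and $\eta(0)=1$. Then $\hat G$ is the convolution of a Schwartz function with $|\xi|^{-k}$, which gives the decay. Since $(d-k)p'=d$, we have $G\notin L_{p'}$.

\textbf{Case 2.} $p>2$.

Let $\mathcal A=\{1/4<|y|<1/2\}$, and take $0\le G_0\in C_c^\infty(\mathcal A)$ with $\int G_0=2$. Define recursively
$$
g_j:=\frac{G_{j-1}}{1+G_{j-1}},\qquad G_j(y):=G_{j-1}(y)+g_j(y)\cos(\lambda_j|y|^2),
$$
where the numbers $\lambda_j\ge1$ are chosen below with $\lambda_j>8\lambda_{j-1}$. All $G_j$ are nonnegative and smooth, with the same support as $G_0$. Also $0\le g_j\le1$.

Fix $j$, and let $I^\pm_\lambda(\xi)=\int g_j(y)\mathrm e^{\pm i\lambda|y|^2-iy\cdot\xi}\dd y$. Completing the square gives
$$
|I^\pm_\lambda(\xi)|\le(\pi/\lambda)^{d/2}\|\mathrm e^{\pm i\Delta/(4\lambda)}g_j\|_{L_\infty}\le2(\pi/\lambda)^{d/2}
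$$
for large $\lambda$. If $|\xi|\notin[\lambda/4,2\lambda]$, the gradient of the phase has size at least $c(\lambda+|\xi|)$ on $\mathcal A$. Integration by parts then gives $|I^\pm_\lambda(\xi)|\le C_{g_j}(\lambda+|\xi|)^{-d}$. So for all sufficiently large $\lambda_j$,
\begin{equation}\label{inc}
\jb\xi^{d/2}|\hat G_j(\xi)-\hat G_{j-1}(\xi)|\le C(d)\mathbf 1_{[\lambda_j/4,2\lambda_j]}(|\xi|)+2^{-j}.
\end{equation}

Next, the Riemann--Lebesgue lemma in polar coordinates shows that
$$
\int\sqrt{G_j}\dd y\to\int\frac1{2\pi}\int_0^{2\pi}\sqrt{G_{j-1}+g_j\cos\theta}\dd\theta\dd y\qquad\text{as }\lambda_j\to\infty.
$$
We have $\sqrt{1+t}\le1+t/2-t^2/16$ for $|t|\le1$. Taking $t=\cos\theta/(1+G_{j-1})$, we can therefore also arrange that
\begin{equation}\label{sqrt}
\int\sqrt{G_j}\le\int\sqrt{G_{j-1}}-\frac1{32}\int\frac{\sqrt{G_{j-1}}}{(1+G_{j-1})^2}+2^{-j}.
\end{equation}

The intervals in \eqref{inc} are disjoint. Hence $|\hat G_j(\xi)|\le C\jb\xi^{-d/2}$ uniformly in $j$. Taking $\xi=0$ in \eqref{inc} gives $1\le\int G_j\le3$. Summing \eqref{sqrt} shows that $\int\sqrt{G_j}(1+G_j)^{-2}\to0$. So for each $T>0$ we have $\int_{\{G_j\le T\}}G_j\to0$, and consequently
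$$
\liminf_{j\to\infty}\int G_j^{p'}\ge T^{p'-1}.
$$
Thus $\|G_j\|_{L_{p'}}\to\infty$. Choose $j_m$ with $\|G_{j_m}\|_{L_{p'}}\ge4^m$, and set $G=\sum_{m\ge1}2^{-m}G_{j_m}$. This function has the required decay. Since all terms are nonnegative, $\|G\|_{L_{p'}}\ge2^m$ for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $G$ be as in Lemma \ref{lem:G}, and let $0\le\zeta\in C_c^\infty(B_{1/2})$ with $\zeta\not\equiv0$. Define
$$
b(x,\xi):=\zeta(x)\int\bigl(1-\mathrm e^{i\xi\cdot(y-x)}\bigr)G(y)\dd y=\zeta(x)\bigl(\hat G(0)-\mathrm e^{-ix\cdot\xi}\hat G(-\xi)\bigr).
$$
For each $x$, this is negative definite, and its L\'evy measure $\zeta(x)G(x+y)\dd y$ is supported in $B_1$. The $C^k$ norm of $x\mapsto\mathrm e^{-ix\cdot\xi}$ is at most $C\jb\xi^k$. Hence $\sup_\xi\|b(\cdot,\xi)\|_{C^k}<\infty$. Moreover,
$$
\Op(b)u=\zeta\Bigl(\|G\|_{L_1}u-\int uG\dd y\Bigr).
$$

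Since $G\notin L_{p'}$, there are real $u_n\in C_c^\infty$ with $\|u_n\|_{L_p}\le1$ and $\int u_nG\ge n^2$. Choose $0<t_m<2^{-m}$ so small that $\|u_n-\mathrm e^{t_m\Delta}u_n\|_{L_p}\le2^{-m}$ for all $n\le m$. Then
$$
\phi(r):=\sum_{m\ge1}(1-\mathrm e^{-t_mr})
$$
is an unbounded Bernstein function. With $\psi(\xi)=\phi(|\xi|^2)$,
$$
\|\psi(D)u_n\|_{L_p}\le2(n-1)+\sum_{m\ge n}2^{-m}\le2n.
$$

The symbol $q=\psi+b$ satisfies Assumption \ref{asm:k}$(k)$ with $R=1$. It also satisfies Assumption \ref{asm:ell}, because $\re q\ge\psi$. Finally, let $v_n=u_n/\int u_nG$. Then $\|v_n\|_{H_p^{\psi,2}}\le(2n+1)/n^2\to0$, while
$$
\Op(q)v_n=\psi(D)v_n+\|G\|_{L_1}\zeta v_n-\zeta\to-\zeta\qquad\text{in }L_p.\qedhere
$$
\end{proof}

\end{document}
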